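\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\om}{{\omega}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Admissible local systems without formality]
{Admissible rank one local systems without formality}
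\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14C21, 14F45; Secondary 14C30, 32S22.}

\keywords{local system, twisted cohomology, characteristic variety, resonance variety, pencil, formality}

\begin{abstract}
Let $W$ be a positive dimensional translated component of the first characteristic variety of a smooth complex quasi-projective variety $M$. Dimca showed that, for all but finitely many $\LL\in W$, the number $\dim H^1(M,\LL)$ can be read off the cohomology algebra of a Zariski open subset $M_0\subset M$, provided that $M$ and $M_0$ are 1-formal. We remove both formality hypotheses, give the optimal bound for the number of exceptions, and show that on a smaller open subset there are no exceptions, see Theorem 4.2. We then consider arbitrary rank one local systems. Theorem 5.1 determines those for which such a computation is compatible with cup products. Theorem 5.3 shows that the equality of dimensions can be achieved for every local system if and only if no pencil from $M$ onto a compact curve $S$ of genus at least two kills $H^2(S,\C)$.
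\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth irreducible complex quasi-projective variety. For $\al\in H^1(M,\C)$ we write
$$a^i(M,\al)=\dim H^i(H^*(M,\C),\al\wedge).$$
Dimca \cite{D1} calls a rank one local system $\LL$ 1-admissible if $\dim H^1(M,\LL)=a^1(M,\al)$ for some $\al$ with $\exp(\al)=\LL$. His main result, Theorem 4.3 in \cite{D1}, concerns a positive dimensional translated component $W$ of the characteristic variety $\V_1(M)$. By deleting some multiple fibers of the pencil attached to $W$, he obtains an open subset $M_0$ such that, for all but finitely many $\LL\in W$,
\begin{equation}\label{e0}
\dim H^1(M,\LL)=a^1(M_0,\al)\quad\text{for some $\al$ with }\exp(\al)=\LL|M_0 .
\end{equation}
The proof rests on the Tangent Cone Theorem of \cite{DPS}, and so both $M$ and $M_0$ are assumed to be 1-formal.

Later work has described the characteristic varieties of any $M$, in terms of orbifolds \cite{ACM} and in all degrees \cite{BW}. In the absence of formality, however, the twisted cohomology has been compared with substitutes for the cohomology algebra, namely the Gysin model \cite{DP} or a logarithmic hypercohomology group \cite{D3}. The reason is that the Tangent Cone Theorem fails in general. In fact $a^1(M,\al)$ can exceed $\dim H^1(M,\exp(\al))$ by any amount, see Example \ref{ex2}.

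Our first aim is to show that \eqref{e0} holds nevertheless for every $M$. Theorem \ref{t1} gives an exact formula at each point of $W$. It implies that there are at most $b_1(F)$ exceptions, where $F$ is the general fiber of the pencil, and Example \ref{ex1} shows that this bound is attained. If $M_0$ is replaced by one suitable smaller open set, then \eqref{e0} holds for all $\LL\in W$. A version in all degrees is given in Theorem \ref{t2}.

Our second aim is to decide how far \eqref{e0} extends to arbitrary local systems, the isolated points of $\V_1(M)$ included. There is exactly one obstruction. Every $\LL$ satisfies \eqref{e0} on some open subset if and only if there is no pencil $f:M\to S$ onto a compact curve of genus at least two with $f^*H^2(S,\C)=0$, see Theorem \ref{t4}. For special torsion points the equality obtained in this way is only numerical. This cannot be helped: Theorem \ref{t3} lists all the local systems for which it can be made compatible with cup products, and the exceptional points of $W$ are not among them, whichever open set is used.

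Formality is replaced by Propositions \ref{p1} and \ref{p2}. Their proofs use the classical idea behind the isotropic subspace theorems of Bauer \cite{Ba} and Catanese \cite{Ca}, see also \cite{A} and \cite{D3}: one splits a cup product relation into Hodge types and applies the argument of Castelnuovo and de Franchis.

\section{Admissible pairs and pencils}

In this paper $M$ has positive dimension, and an open subset is a non-empty Zariski open subset. We set $\T(M)=\Hom(\pi_1(M),\C^*)$ and
$$\V_1(M)=\{\LL\in\T(M)\mid H^1(M,\LL)\ne0\}.$$
The map $\exp:H^1(M,\C)\to\T(M)$ has kernel $2\pi iH^1(M,\Z)$, so its non-empty fibers are Zariski dense. If $U\subset M$ is open, then $\pi_1(U)\to\pi_1(M)$ is onto. Hence the restrictions $\T(M)\to\T(U)$ and $H^1(M,\LL)\to H^1(U,\LL)$ are injective.

\begin{definition}\label{d1}
A \emph{1-admissible pair} for $\LL\in\T(M)$ consists of an open subset $U\subset M$ and a class $\al\in H^1(U,\C)$ such that
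$$\exp(\al)=\LL|U\quad\text{and}\quad a^1(U,\al)=\dim H^1(M,\LL).$$
The pair is \emph{strict} if, in addition, $\al\wedge(\eta|U)=0$ in $H^2(U,\LL)$ for all $\eta\in H^1(M,\LL)$.
\end{definition}

\begin{rk}
The cohomology of $(H^*(U,\C),\al\wedge)$ is an $H^*(U,\C)$-module on which $\al$ acts by zero. Strictness is therefore forced as soon as $H^1(M,\LL)$ lies in the image of an $H^*(U,\C)$-linear map from this module to $H^*(U,\LL)$. The comparison map of \cite{ESV} for hyperplane arrangements is of this kind.
\end{rk}

A \emph{pencil} on $M$ is a surjective morphism $f:M\to S$ onto a smooth curve, with connected general fiber $F$. It restricts to a pencil $U\to f(U)$ on any open subset $U$. Two pencils are \emph{equivalent} if they have the same general fibers.

For $s\in S$, let $m_s$ be the greatest common divisor of the multiplicities of the components of $f^{-1}(s)$, and let $\gamma_s$ be a small loop about $s$. The orbifold group $\Gamma_f$ is the quotient of $\pi_1(S\setminus\{s\mid m_s>1\})$ by the relations $\gamma_s^{m_s}=1$. There is a well known exact sequence
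\begin{equation}\label{e1}
\pi_1(F)\to\pi_1(M)\to\Gamma_f\to1 .
\end{equation}
It comes from the homotopy sequence over an open subset of $S$ where $f$ is a locally trivial fibration, by killing the meridians of the components of the remaining fibers. By \eqref{e1},
$$E_f:=f^*H^1(S,\C)=\ker\bigl(H^1(M,\C)\to H^1(F,\C)\bigr),$$
and $\T_f:=\Hom(\Gamma_f,\C^*)$ is the group of those $\LL\in\T(M)$ which are trivial on $F$. The identity component of $\T_f$ is $f^*\T(S)$. For $\LL\in\T_f$ we put
$$S_\LL=\{s\in S\mid\LL(\gamma_s)=1\},\qquad M_\LL=f^{-1}(S_\LL).$$
These sets depend only on the connected component of $\T_f$ containing $\LL$, and $S_\LL=S$ exactly when $\LL\in f^*\T(S)$. One has $\LL|M_\LL=f^*\LL'$ for a unique $\LL'\in\T(S_\LL)$. Finally, $j_f(\LL)$ denotes the rank of the restriction $H^1(M,\LL)\to H^1(F,\C)$.

We need the following two known results.

\begin{thm}\label{t0}
\noindent (i) Each positive dimensional irreducible component of $\V_1(M)$ is a connected component of $\T_f$ for some pencil $f$. The isolated points of $\V_1(M)$ have finite order.

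\noindent (ii) If a pencil $f$ is a locally trivial fibration, then every rank one subquotient of the local system $R^1f_*\C$ has finite order.
\end{thm}

For (i), see \cite{A}, \cite[Theorem 3.6]{D2} and \cite[Theorem 1]{ACM}. Claim (ii) is due to Deligne. Indeed, over an open subset of $S$, the weight two quotient of $R^1f_*\C$ has finite monodromy, and the weight one part comes from a smooth projective family. The latter is semisimple and its rank one summands have finite order, by \cite[4.2.6 and 4.2.8]{De}.

The next two lemmas are essentially contained in \cite{D2} and \cite{ACM}. We prove them in the form in which they are used.

\begin{lem}\label{l1}
Let $\LL\in\T_f$ be non-trivial. The kernel of the restriction $H^1(M,\LL)\to H^1(F,\C)$ is $H^1(\Gamma_f,\LL)\simeq H^1(S_\LL,\LL')$, and
\begin{equation}\label{e2}
\dim H^1(M,\LL)=-\chi(S_\LL)+j_f(\LL).
\end{equation}
Moreover $\sum_{\LL\in\T_f}j_f(\LL)\le b_1(F)$, and $j_f(\LL)=0$ if $\LL$ has infinite order.
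\end{lem}

\proof
Cut out of $S$ a small disc about each point with $m_s>1$, and attach a $K(\Z/m_s,1)$ along its boundary. This gives a space $X$ with $\pi_1(X)=\Gamma_f$. With coefficients in $\LL$, the attached piece has the cohomology of a disc if $\LL(\gamma_s)=1$. Otherwise both this piece and the boundary circle have zero cohomology. By Mayer--Vietoris, $H^*(X,\LL)\simeq H^*(S_\LL,\LL')$, which is concentrated in degree one since $\LL'$ is non-trivial. Thus $H^1(\Gamma_f,\LL)$ has dimension $-\chi(S_\LL)$, and $H^2(\Gamma_f,\LL)\subset H^2(X,\LL)=0$.

Let $N$ be the image of $\pi_1(F)$ in $\pi_1(M)$. The inflation-restriction sequence becomes
\begin{equation}\label{e3}
0\to H^1(\Gamma_f,\LL)\to H^1(M,\LL)\to\bigl(H^1(N,\C)\otimes\LL\bigr)^{\Gamma_f}\to0 .
\end{equation}
As $H^1(N,\C)$ injects into $H^1(F,\C)$, this proves the first claims. It also shows that the numbers $j_f(\LL)$ are bounded by the dimensions of distinct eigenspaces for the monodromy action on $H^1(F,\C)$. The last two claims follow from this and Theorem \ref{t0} (ii).
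\endproof

\begin{lem}\label{l2}
\noindent (i) Let $f,h$ be inequivalent pencils on $M$, and let $F$ be a general fiber of $f$. Then any $\LL\in\T_f\cap\T_h$ has finite order, and $H^1(\Gamma_h,\LL)\to H^1(F,\LL)$ is injective.

\noindent (ii) Let $h$ be a pencil on an open subset $U\subset M$, and let $\LL\in\T(M)$. If a non-zero class in $H^1(M,\LL)$ vanishes on the general fiber of $h$, then $h$ extends to a pencil on $M$.
\end{lem}

\proof
For a dominant morphism of smooth irreducible varieties, the image of the fundamental group has finite index. So if $Y$ is smooth and irreducible and $Y\to M$ dominates the base of a pencil $h$, then the image of $\pi_1(Y)$ has finite index in $\Gamma_h$. Also, restriction to a subgroup of finite index is injective on cohomology with coefficients in a complex representation. Taking $Y=F$ gives (i).

For (ii), choose a sequence of blow-ups $M'\to M$ with smooth centers outside $U$, such that $h$ extends to a pencil $h'$ on $M'$. We have $\pi_1(M')=\pi_1(M)$. By assumption, the fundamental group of the general fiber has image of infinite index, so $\Gamma_{h'}$ is infinite. Therefore no morphism $\PP^1\to M'$ dominates the base of $h'$. The fibers of $M'\to M$ are connected by chains of rational curves, so $h'$ is constant on them and descends to $M$.
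\endproof

By these lemmas and Theorem \ref{t0} (i), a positive dimensional connected component of $\T_f$ is an irreducible component of $\V_1(M)$ exactly when $\chi(S_\LL)<0$ along it.

\section{Non-translated components and 1-admissibility}

Let $\overline M$ be a smooth projective compactification of $M$ with a normal crossing boundary. Global logarithmic forms on $\overline M$ are closed and inject into $H^*(M,\C)$, see \cite[3.2.13 and 3.2.14]{De}. Deligne's bigrading of a mixed Hodge structure is functorial and compatible with tensor products, see \cite[Chapter 3]{PS}, so it makes $H^*(M,\C)$ a bigraded algebra. In degree one we have
$$H^1(M,\C)=H^{1,0}\oplus H^{0,1}\oplus H^{1,1},\qquad\overline{H^{p,q}}=H^{q,p},$$
and $H^{1,0}\oplus H^{1,1}$ is the space of logarithmic 1-forms. Each $E_f$ is stable under conjugation and under the three projections.

For $\al\in H^1(M,\C)$ set $\al_+=\al^{1,0}+\al^{1,1}$ and
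$$Z(\al)=\{\be\in H^1(M,\C)\mid\al\wedge\be=0\}.$$
Thus $a^1(M,\al)=\dim Z(\al)-1$ for $\al\ne0$. The components of $\al\wedge\be$ of type $(2,q)$, for all $q$, add up to $\al_+\wedge\be_+$. Consequently
\begin{equation}\label{e4}
\be\in Z(\al)\ \Longrightarrow\ \al_+\wedge\be_+=0\ \text{ as a 2-form on }M.
\end{equation}

We call $\al$ \emph{balanced} if $\al\notin H^{1,0}\cup H^{0,1}$, that is, if $\al_+\ne0$ and $(\bar\al)_+\ne0$. Non-zero real or purely imaginary classes are balanced, and so are the classes with $\al^{1,1}\ne0$. We call a pencil $f:M\to S$ \emph{defective} if $S$ is compact and $f^*H^2(S,\C)=0$. We set $\eps(f)=1$ in this case and $\eps(f)=0$ otherwise. For instance, a $\C^*$-bundle of non-zero degree over a compact curve is a defective pencil.

\begin{prop}\label{p1}
Let $f:M\to S$ be a pencil and $0\ne\al\in E_f$. Then
$$a^1(M,\al)\ge-\chi(S)+\eps(f).$$
If $\al$ is balanced, then $Z(\al)\subset E_f$ and equality holds.
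\end{prop}

\proof
The space $Z(\al)\cap E_f$ is all of $E_f$ if $S$ is affine or $f$ is defective. Otherwise it is a hyperplane in $E_f$, by Poincar\'e duality on $S$. In each case its dimension is $1-\chi(S)+\eps(f)$, which gives the inequality.

Let $\al$ be balanced and $\be\in Z(\al)$. The form $\al_+$ is the pull-back of a non-zero 1-form on $S$. By \eqref{e4}, $\be_+$ vanishes on the general fiber, so $\be_+\in E_f$. Hence $\be^{1,0}$ and $\be^{1,1}$ lie in $E_f$. The same argument applied to $\bar\al\wedge\bar\be=0$ gives $\be^{0,1}\in E_f$.
\endproof

For real classes there is a converse.

\begin{prop}\label{p2}
Let $0\ne\al\in H^1(M,\RR)$ satisfy $a^1(M,\al)>0$. Assume that $a^1(M,\al)\ge2$, or that $\al^{1,1}\ne0$, or that $\al$ is rational. Then $\al\in E_f$ for some pencil $f$ on $M$.
\end{prop}

\proof
Suppose first that $\be_+\notin\C\al_+$ for some $\be\in Z(\al)$. By \eqref{e4}, $\be_+=g\,\al_+$ for a non-constant rational function $g$. Both forms are closed, so $dg\wedge\al_+=0$. The Stein factorization of $g$ is then a pencil on an open subset of $M$, and $\al_+$ vanishes on its general fiber. By Lemma \ref{l2} (ii) it extends to a pencil $f$ on $M$. We get $\al_+\in E_f$, and hence $\al\in E_f$ because $\al$ is real.

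Suppose now that $\be_+\in\C\al_+$ for all $\be\in Z(\al)$. As $Z(\al)$ is stable under conjugation, each such $\be$ satisfies
$$\be^{1,0}=\lambda\al^{1,0},\qquad\be^{1,1}=\lambda\al^{1,1}=\mu\al^{1,1},\qquad\be^{0,1}=\mu\al^{0,1}$$
for some scalars $\lambda,\mu$. Since $Z(\al)\ne\C\al$, we must have $\al^{1,1}=0$ and $Z(\al)=\C\al^{1,0}\oplus\C\al^{0,1}$. In particular $a^1(M,\al)=1$, so by assumption $\al$ is rational. Then $Z(\al)$ is defined over $\Q$, and it is a rank two Hodge substructure of $H^1(\overline M,\Q)$. It is therefore pulled back from an elliptic quotient of the Albanese variety of $\overline M$. The Stein factorization of the map to this elliptic curve, restricted to $M$, is the required pencil.
\endproof

Proposition 3.1 in \cite{D1} now has the following counterpart for arbitrary $M$.

\begin{cor}\label{c1}
Let $f:M\to S$ be a pencil and let $\LL\in f^*\T(S)$ be non-trivial. There are balanced classes $\al\in E_f$ with $\exp(\al)=\LL$, and each of them satisfies
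$$\dim H^1(M,\LL)=a^1(M,\al)+j_f(\LL)-\eps(f).$$
If $f$ is not defective and $j_f(\LL)=0$, then $(M,\al)$ is a strict 1-admissible pair for $\LL$.
\end{cor}

\proof
The group $H_1(S,\Z)$ is free, so the classes $\al\in E_f$ with $\exp(\al)=\LL$ form a Zariski dense subset of $E_f$. The unbalanced classes lie in two proper subspaces. The formula follows from \eqref{e2} and Proposition \ref{p1}. If $j_f(\LL)=0$, then every $\eta\in H^1(M,\LL)$ is pulled back from $S$, and $\al\wedge\eta\in f^*H^2(S,\LL')=0$.
\endproof

\begin{rk}\label{r1}
If $M$ is 1-formal, then $\dim H^1(M,\exp(\al))\ge a^1(M,\al)$ for all $\al$. This is Proposition 2.8 in \cite{D1}, which extends a result of Libgober and Yuzvinsky \cite{LY}. By Corollary \ref{c1}, a 1-formal variety thus has no defective pencil of positive genus. For arbitrary $M$ and unitary $\LL=\exp(\al)$, Proposition \ref{p2} and Corollary \ref{c1} give
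$$\dim H^1(M,\LL)\ge a^1(M,\al)-1,$$
and defective pencils show that this is optimal.
\end{rk}

\section{Translated components and 1-admissibility}

Let $W$ be a positive dimensional irreducible component of $\V_1(M)$ with $1\notin W$. It is a component of $\T_f$ for a pencil $f:M\to S$ with general fiber $F$. This pencil has a multiple fiber, so $\dim M\ge2$. We set $S_0=S_\LL$ and $M_0=M_\LL$ for any $\LL\in W$, and we let $f_0:M_0\to S_0$ be the induced pencil. A point of $S$ lies in $S_0$ exactly when $\LL$ is trivial on a small tube about its fiber, so these are the open sets used in \cite{D1}. The curve $S_0$ is affine and $\chi(S_0)<0$.

The exceptional points of $W$ will be handled by the following construction.

\begin{lem}\label{l3}
Assume that $\dim M\ge2$. Let $\LL\in\T(M)$ have finite order, let $k\ge0$, and let $f_1,\dots,f_r$ be pencils on $M$. Then there are an open subset $U$ with $f_i(U)=f_i(M)$ for all $i$, a pencil
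$$h:U\to\C^*\setminus\{k\text{ points}\},$$
and a non-zero rational number $c$ such that $\LL|U=\exp(c\,dh/h)$.
\end{lem}

\proof
Let $n\ge1$ be the order of $\LL$. By Kummer theory, $\LL$ is the monodromy of $g^{1/n}$ for a rational function $g$ whose divisor on $M$ has the form $nD$. On $\overline M$, the closure of $D$ is linearly equivalent to $A-B$, where $A$ and $B$ are general members of two very ample linear systems. Then $A$ and $B$ are distinct and irreducible, they meet at some point $x\in M$, and no $f_i$ is constant on either of them. After multiplying $g$ by an $n$-th power, its divisor on $M$ is $n(A-B)$. On $V=M\setminus(A\cup B)$ we have $\LL|V=\exp(dg/ng)$.

Write $g=\varphi\circ h$, where $h:M\dashrightarrow C$ is a rational map with irreducible general fiber to a smooth projective curve, and $\varphi:C\to\PP^1$ is finite. The map $g$ is indeterminate at $x$, hence so is $h$. It follows that $C\simeq\PP^1$ and that every member of the linear system defining $h$ passes through $x$. A member lying over $\varphi^{-1}(0)$ therefore meets $M$, so it contains $A$. Thus $\varphi^{-1}(0)$ is a single point, and likewise $\varphi^{-1}(\infty)$. In a suitable coordinate on $C$ we get $g=h^d$.

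Each of the other members has a component through $x$, which is distinct from $A$ and $B$. So $h:V\to\C^*$ is surjective and is a pencil. It is not equivalent to any $f_i|V$, since $f_i$ is defined at $x$. Let $U$ be the complement in $V$ of $k$ general fibers of $h$, and let $c=d/n$. No component of the divisor $M\setminus U$ lies in a fiber of $f_i$, so $f_i(U)=f_i(M)$.
\endproof

We can now state and prove the main theorem.

\begin{thm}\label{t1}
Let $M$ be any smooth irreducible complex quasi-projective variety, and let $W$ be a positive dimensional translated component of $\V_1(M)$.

\noindent (i) $W$ is contained in the non-translated component $W_0=f_0^*\T(S_0)=\exp(E_{f_0})$ of $\V_1(M_0)$. For every $\LL\in W$ and every $\al\in E_{f_0}$ with $\exp(\al)=\LL|M_0$,
$$\dim H^1(M,\LL)=a^1(M_0,\al)+j_f(\LL).$$

\noindent (ii) If $j_f(\LL)=0$, then $(M_0,\al)$ is a strict 1-admissible pair for $\LL$. At most $b_1(F)$ points of $W$ have $j_f(\LL)\ne0$, and they are of finite order.

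\noindent (iii) There is one open subset $U\subset M_0$ such that every $\LL\in W$, without exception, has a 1-admissible pair of the form $(U,\al)$.
\end{thm}

\proof
The first claim follows from $\LL|M_0=f_0^*\LL'$ and $\chi(S_0)<0$. Write $\al=f_0^*\om$, so that $\exp(\om)=\LL'$, and pick $s\in S\setminus S_0$. Since $\LL'(\gamma_s)\ne1$, the class $\om$ has a non-zero residue at $s$. Hence $\al^{1,1}\ne0$ and $\al$ is balanced. As $S_0$ is affine, Proposition \ref{p1} gives $a^1(M_0,\al)=-\chi(S_0)$. Comparison with \eqref{e2} proves (i).

If $j_f(\LL)=0$, then the restriction to $M_0$ of any $\eta\in H^1(M,\LL)$ is pulled back from $S_0$. Its product with $\al$ lies in $f_0^*H^2(S_0,\LL')=0$. The rest of (ii) is contained in Lemma \ref{l1}.

For (iii), let $\LL_1,\dots,\LL_r$ be the points of $W$ where $j_f\ne0$, and set $k_i=\dim H^1(M,\LL_i)$. Starting from $M_0$, apply Lemma \ref{l3} to the pairs $(\LL_i,k_i)$ in turn, each time preserving the images of $f_0$ and of the pencils already constructed. We end up with an open set $U$ such that $f(U)=S_0$, and with pencils $h_i$ from $U$ onto affine curves of Euler characteristic $-k_i$. The class $\al_i=c_i\,dh_i/h_i\in E_{h_i}$ is balanced and $\exp(\al_i)=\LL_i|U$. By Proposition \ref{p1}, $a^1(U,\al_i)=k_i$. For any other $\LL\in W$, take $\al$ as in (i). The same proposition, applied to $f|U$, gives $a^1(U,\al|U)=-\chi(S_0)=\dim H^1(M,\LL)$.
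\endproof

\begin{rk}
In the statement of \cite[Theorem 4.3]{D1} the class $\al$ is the restriction of a class on $M$, while the proof given there produces a class in $E_{f_0}$. The statement has to be read in the second way, as we did in \eqref{e0}. Indeed, the classes in Theorem \ref{t1} (i) have non-zero residues along $M\setminus M_0$. If $M$ is a hypersurface complement in $\PP^n$ and $\LL\in W$ is unitary of infinite order, then no class outside $E_{f_0}$ satisfies \eqref{e0}, by Proposition \ref{p2} and Lemma \ref{l2} (i).
\end{rk}

\begin{ex}\label{ex1}
The bound in Theorem \ref{t1} (ii) is attained. Let $n=2g+1\ge3$ and $G=\mu_2\times\mu_n$. Let $F$ be the smooth projective curve $y^2=x^n-1$, with $\mu_2$ acting on $y$ and $\mu_n$ acting on $x$. Let $C\subset F$ be the open set $x\ne0,\infty$, so that $x^n$ identifies $C/G$ with $\C^*$. The diagonal action of $G$ on $C\times F$ is free outside a finite set. Let $M$ be the quotient of the free locus.

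The first projection induces a pencil $f:M\to\C^*$ with general fiber $F$ and one double fiber. So $\Gamma_f=\Z*\Z/2$, and $W=\{\LL\in\T_f\mid\LL(\gamma_1)=-1\}$ is a translated component of $\V_1(M)$. Here $\pi_1(F)$ injects into $\pi_1(M)$, and $\Gamma_f$ acts on $H^1(F,\C)$ through its quotient $G$. The forms $x^{k-1}dx/y$, for $1\le k\le g$, and their conjugates give $2g$ distinct characters of $G$, all non-trivial on $\mu_2$. By \eqref{e3}, exactly $2g=b_1(F)$ points of $W$ have $j_f\ne0$.
\end{ex}

\begin{ex}\label{ex2}
Any fiber of a pencil on a variety of dimension at least two can be replaced by a multiple one. Blow up a general point of a component of multiplicity $m$, then blow up the intersection of the exceptional divisor with the strict transform of that component. The last exceptional divisor has multiplicity $2m$, and one deletes the other components of the fiber.

Let $E$ be an elliptic curve with complex multiplication and $S=E\setminus\{0\}$. The $(1,1)$-part of $H^1(E,\C)\otimes H^1(E^n,\C)$ is spanned by the Chern classes of $2n$ line bundles on $E\times E^n$. Take the corresponding $(\C^*)^{2n}$-bundle over $S\times E^n$, and replace one fiber of its projection to $S$ by a double fiber. We get a pencil $f:M\to S$ and a translated component $W$ with $\chi(S_0)=-2$.

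For the unbalanced class $\al=f^*dz$, the space $Z(\al)$ contains $E_f\oplus H^{0,1}(E^n)$, and similarly on $M_0$. Hence $a^1(M,\al)\ge n+1$ and $a^1(M_0,\al)\ge n+2$. But $\LL=\exp(\al)$ has infinite order, so $\dim H^1(M,\LL)=1$ and $\dim H^1(M_0,\LL)=2$. By Remark \ref{r1}, neither $M$ nor $M_0$ is 1-formal when $n\ge1$. This also shows that the equality in Proposition \ref{p1} can fail for unbalanced classes.
\end{ex}

If one more fiber is deleted, the cohomology algebra computes the twisted cohomology of $M_0$ in every degree.

\begin{thm}\label{t2}
Let $W$ be as in Theorem \ref{t1}, and let $U=M_0\setminus F$ for a general fiber $F$. For all but finitely many $\LL\in W$, there is $\al\in H^1(U,\C)$ with $\exp(\al)=\LL|U$ and
$$a^i(U,\al)=\dim H^i(U,\LL)=\dim H^i(M_0,\LL)+b_{i-1}(F)\quad\text{for all }i.$$
\end{thm}

\proof
Let $F=f^{-1}(s)$ and $S_1=S_0\setminus\{s\}$. Set $\G^i=R^if_{0*}\C$, and let $p_i$ be the dimension of its space of sections with finite support. Let $T$ be $S_0$ or $S_1$. Constructible sheaves on the affine curve $T$ have no $H^2$, so the Leray spectral sequence gives
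\begin{equation}\label{e5}
0\to H^1(T,\G^{i-1}\otimes\LL')\to H^i(f^{-1}(T),f^*\LL')\to H^0(T,\G^i\otimes\LL')\to0 .
\end{equation}
For all but finitely many $\LL'\in\T(S_0)$, all the sections of the sheaves $\G^i\otimes\LL'$ have finite support. Twisting by $\LL'$ does not change Euler characteristics, so the middle term then has dimension
\begin{equation}\label{e6}
p_i+p_{i-1}-\chi(T,\G^{i-1}).
\end{equation}
Since $\chi(S_1,\G^{i-1})=\chi(S_0,\G^{i-1})-b_{i-1}(F)$, the second equality follows.

The curve $S_1$ has at least two punctures. So we can choose $\om\in H^1(S_1,\C)$ with $\exp(\om)=\LL'|S_1$ and with residue $1$ at $s$. Let $\al=f^*\om$, and consider \eqref{e5} for $T=S_1$ with trivial coefficients. Multiplication by $\al$ kills the left hand term and induces the cup product
$$\om\wedge:H^0(S_1,\G^i)\to H^1(S_1,\G^i).$$
Sections with finite support lie in its kernel. Conversely, let $\om\wedge v=0$. On a punctured disc at $s$ the sheaf $\G^i$ is constant and $\om\ne0$. So $v$ vanishes there, and hence has finite support. Thus $\al\wedge$ has rank $h^0(S_1,\G^i)-p_i$ on $H^i(U,\C)$. Subtracting the ranks in degrees $i$ and $i-1$ from $b_i(U)=h^0(S_1,\G^i)+h^1(S_1,\G^{i-1})$ gives \eqref{e6} for $T=S_1$.
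\endproof

\begin{ex}
In contrast with Theorem \ref{t1}, the extra fiber cannot be kept in higher degrees if $\al$ is to come from the base. For $t\in S_0=\C\setminus\{0,1\}$ let
$$Y_t=\{(x,y,z)\in\C^2\times\C^*\mid xy=(z-1)(z-t)\}.$$
Let $M_0\to S_0$ be the family with fibers $Y_t\times Y_{1-t}$. Extending it over $t=1$ and making that fiber multiple as in Example \ref{ex2}, we obtain $M$ and $W$. The projection to $z$ shows that $H^2(Y_t)=H^1(\C^*,\{1,t\})$. As a local system on $S_0$, this is an extension of $\C$ by a constant subsystem $\C v_1$, whose class is a non-zero multiple of $dt/t$. So $v_1$ is killed by $dt/t$, and the analogous section $v_2$ of $H^2(Y_{1-t})$ is killed by $dt/(1-t)$. Hence the section $v_1\otimes v_2$ of $\G^4$ is killed by all of $H^1(S_0,\C)$. The count above gives $a^4(M_0,\al)>\dim H^4(M_0,\LL)$ for all $\al\in E_{f_0}$ and all but finitely many $\LL\in W$.
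\end{ex}

\section{Arbitrary local systems and 1-admissibility}

We now allow any local system and any open subset, and we start with the strict pairs.

\begin{thm}\label{t3}
Let $\LL\in\V_1(M)$ be non-trivial. Then $\LL$ has a strict 1-admissible pair if and only if there is a pencil $f:M\to S$ such that

\noindent (a) $\LL\in\T_f$ and $j_f(\LL)=0$, that is, $H^1(M,\LL)=H^1(\Gamma_f,\LL)$;

\noindent (b) either $\LL\notin f^*\T(S)$, or $f$ is not defective.

\noindent In this case $f$ is unique up to equivalence, and $M_\LL$ is the largest open subset occurring in a strict 1-admissible pair for $\LL$.
\end{thm}

\proof
Uniqueness follows from Lemma \ref{l2} (i). Assume (a) and (b). Then $f|M_\LL$ is not defective. Corollary \ref{c1} provides a balanced class $\al\in E_{f|M_\LL}$ with $\exp(\al)=\LL|M_\LL$. By Proposition \ref{p1} and \eqref{e2},
$$a^1(M_\LL,\al)=-\chi(S_\LL)=\dim H^1(M,\LL).$$
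The pair $(M_\LL,\al)$ is strict because $H^2(S_\LL,\LL')=0$.

Conversely, let $(U,\al)$ be a strict 1-admissible pair. Note that $\al\ne0$. We claim that there is a pencil $f$ on $M$ which satisfies (a) and $\al\in E_{f|U}$.

\medskip

Case 1: $\LL$ has finite order. Then $\al/2\pi i$ is rational. By Proposition \ref{p2}, $\al=h^*\om$ for a pencil $h:U\to C$. The character $\exp(\om)$ defines a finite cyclic cover $\tilde C\to C$. Let $\tilde h:\tilde U\to\tilde C$ be the pencil obtained by base change. On $\tilde U$ the local system $\LL$ is trivial, and $\al$ pulls back to a balanced class $\tilde\al\in E_{\tilde h}$. By strictness, each $\eta\in H^1(M,\LL)$ pulls back to an element of $Z(\tilde\al)$, which lies in $E_{\tilde h}$ by Proposition \ref{p1}. The fibers of $\tilde h$ map isomorphically onto those of $h$, so $\eta$ vanishes on the general fiber of $h$.

By Lemma \ref{l2} (ii), $h$ extends to a pencil $f$ on $M$. The general fiber of $h$ is open in the general fiber $F$ of $f$. Hence $\LL$ is trivial on $F$ and every $\eta$ vanishes on $F$, which is (a).

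\medskip

Case 2: $\LL$ has infinite order. Theorem \ref{t0} (i) and Lemma \ref{l1} give a pencil $f$ satisfying (a). Choose an affine open subset $T\subset S_\LL\cap f(U)$ such that $U'=U\cap f^{-1}(T)\to T$ is a locally trivial fibration. Let $\G$ be the local system formed by the first cohomology groups of its fibers. The class $\al$ defines a section $\sigma$ of $\G$. A non-zero class $\eta\in H^1(M,\LL)$ restricts on $U'$ to $f^*\eta'$, with $0\ne\eta'\in H^1(T,\LL')$. As in \eqref{e5}, $H^1(T,\G\otimes\LL')$ is a subspace of $H^2(U',\LL)$. Up to sign, $\al\wedge\eta$ is the image of $\eta'$ under
$$\sigma_*:H^1(T,\LL')\to H^1(T,\G\otimes\LL').$$
If $\sigma\ne0$, then $\ker\sigma_*$ is a quotient of $H^0(T,(\G/\C\sigma)\otimes\LL')$, which is zero by Theorem \ref{t0} (ii). This contradicts strictness. So $\al$ vanishes on the general fiber of $f|U$, and $\al\in E_{f|U}$.

\medskip

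This proves the claim. It implies that $\LL|U$ is pulled back from $f(U)$, so $f(U)\subset S_\LL$, that is, $U\subset M_\LL$. By \eqref{e2} and Proposition \ref{p1},
$$-\chi(S_\LL)=a^1(U,\al)\ge-\chi(f(U))+\eps(f|U).$$
This forces $f(U)=S_\LL$ and $\eps(f|U)=0$. If (b) failed, we would have $f(U)=S$ and $f|U$ would be defective. So (b) holds.
\endproof

In particular, the exceptional set in Theorem \ref{t1} (ii) cannot be reduced by any choice of $U$ and $\al$.

\begin{cor}\label{c2}
Let $W\subset\T_f$ be a positive dimensional component of $\V_1(M)$, and let $\LL\in W$ be non-trivial with $j_f(\LL)>0$. Then $\LL$ has no strict 1-admissible pair. This applies to every non-trivial point lying on two positive dimensional components.
\end{cor}

\proof
Suppose that a pencil $h$ satisfies (a). Then the non-zero space $H^1(\Gamma_f,\LL)$ vanishes on the general fiber of $h$. By Lemma \ref{l2} (i), $h$ is equivalent to $f$, so $j_f(\LL)=0$, a contradiction. Two distinct components that meet come from inequivalent pencils, and then $j_f(\LL)>0$ by the same lemma.
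\endproof

If strictness is not required, the defective pencils are the only obstruction.

\begin{thm}\label{t4}
Every rank one local system on $M$ has a 1-admissible pair if and only if $M$ has no defective pencil onto a curve of genus at least two. More precisely, the following hold for any $M$.

\noindent (i) A local system $\LL$ has a 1-admissible pair, except possibly when it has infinite order and lies in $f^*\T(S)$ for such a defective pencil $f:M\to S$.

\noindent (ii) In the excluded case, if $\LL$ is unitary, then it has no 1-admissible pair.
\end{thm}

\proof
For $\LL=\C_M$ take $(M,0)$. If $\dim M=1$, apply Corollary \ref{c1} to the identity of $M$. So let $\dim M\ge2$ and $\LL\ne\C_M$.

If $\LL$ has finite order, Lemma \ref{l3} with $k=\dim H^1(M,\LL)$ and Proposition \ref{p1} give a 1-admissible pair. If $\LL$ has infinite order and $H^1(M,\LL)\ne0$, then some pencil satisfies (a) in Theorem \ref{t3}, and $\chi(S_\LL)<0$. Condition (b) fails only in the case excluded in (i).

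Suppose now that $H^1(M,\LL)=0$. Write $\LL=\rho\cdot\exp(\al_0)$, with $\rho$ of finite order and $\al_0\in H^1(M,\C)$. Lemma \ref{l3}, applied to $\rho$ with $k=0$, gives an open set $U$ and a class $\al_1\ne0$ such that $\exp(\al_1)=\rho|U$ and $a^1(U,\al_1)=0$. So the classes $\al$ with $a^1(U,\al)=0$ form a non-empty Zariski open subset of $H^1(U,\C)$. This subset meets the Zariski dense set $\al_0+\al_1+2\pi iH^1(U,\Z)$, which proves (i).

For (ii), let $g\ge2$ be the genus of $S$, so that $\dim H^1(M,\LL)=2g-2$ by Lemma \ref{l1}. Suppose that $(U,\al)$ is a 1-admissible pair. Then $\al$ is purely imaginary and $a^1(U,\al)\ge2$. By Proposition \ref{p2}, $\al\in E_h$ for a pencil $h$ on $U$. As $\LL$ has infinite order, Lemma \ref{l2} (i) shows that $h$ is equivalent to $f|U$. Either $f(U)\ne S$, or $f|U$ is defective. In both cases Proposition \ref{p1} gives $a^1(U,\al)\ge2g-1$, a contradiction.
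\endproof

\begin{rk}
The pairs found above for $\LL=\C_M$ and for $H^1(M,\LL)=0$ are strict. Together with Theorem \ref{t3}, this decides the existence of a strict pair for every rank one local system on every $M$. For pairs that need not be strict, the only points we do not decide individually are the non-unitary ones excluded in Theorem \ref{t4} (i).

When $M$ is a hyperplane arrangement complement, our results do not say whether the translated components are combinatorially determined. One difficulty is that $M\setminus M_0$ may have non-linear components, as shown by Liu and Xie \cite{LX}.
\end{rk}

\end{document}
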